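\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\per}{per}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cR}{\mathcal R}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title[Extensions of modules induced from elliptic modules]{Extensions between irreducible modules induced from elliptic modules for graded Hecke algebras of type $A$}
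\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $\Ext$-groups between two irreducible modules of the graded Hecke algebra of type $A$, or two irreducible representations of a $p$-adic $\GL_n$, that are parabolically induced from elliptic ones. They are the cohomology of an explicit complex on the Bruhat order of a symmetric group. We deduce that $\Ext$-groups between irreducible modules contain the homology of every finite simplicial complex, that they can change under reduction modulo primes which are superpolynomial in $n$, and that computing their dimensions is $\#\mathrm P$-hard.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\HH_n$ be the graded Hecke algebra of $\GL_n$ and let $F$ be a $p$-adic field. The extension problem asks for the groups $\Ext^i(X,Y)$ when $X$ and $Y$ are irreducible $\HH_n$-modules, or irreducible representations of $\GL_n(F)$. Chan \cite{Ch} proved a Poincar\'e duality for these groups, for every graded Hecke algebra, and used it to compute them when $X$ is tempered and $Y$ is a discrete series.

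There are two classical families with a complete answer. For tempered representations, the answer is due to Opdam--Solleveld \cite{OS2}, following \cite{Me,OS}. For generalized Steinberg representations it is due to Orlik \cite{Or} and Dat \cite{Da1}, and Dat \cite{Da2} treated all elliptic representations of $\GL_n(F)$. For $\GL_n$, a non-zero answer in either family is a shifted exterior algebra. More recently, Chen \cite{Che} studied modules with one $K$-type, and Chan--Zhou \cite{CZ} studied the case in which one of the modules is a Speh module. When both modules are properly induced and not tempered, there are non-vanishing results of Qadri \cite{Qa} and an embedding theorem of Chan--Qadri \cite{CQ}.

We solve the problem for all irreducible modules which are parabolically induced from elliptic modules, with arbitrary central twists. This class contains both classical families for $\GL_n$, all generic irreducible representations and all spherical ones. It does not contain the general Speh module. The answer turns out to be far from an exterior algebra.

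\subsection{}
For a segment $\Delta=[a,b]\subset\Z$, put $E(\Delta)=\{a+\frac12,\dots,b-\frac12\}$. The irreducible modules with central character $\Delta$ are the modules $L(\Delta,I)$, $I\subset E(\Delta)$. The weights of $L(\Delta,I)$ are the orderings of $\Delta$ in which $k$ precedes $k+1$ exactly when $k+\frac12\in I$. Up to a central twist, these are the elliptic irreducible modules \cite{Da2}. We write $\times$ for parabolic induction, $\triangle$ for symmetric difference and $l$ for the length function of $S_m$.

Let $I=(I_1\subset\dots\subset I_m)$ and $J=(J_1\subset\dots\subset J_m)$ be chains of finite sets, with repetitions allowed. For $w\in S_m$, put
\[ c(w)=\sum_{i=1}^m|I_i\triangle J_{w(i)}|. \]
Define a complex of free abelian groups by
\[ K(I,J)=\textstyle\bigwedge(\theta_1,\dots,\theta_m)\otimes\bigoplus_{w\in S_m}\Z\xi_w,\qquad \deg\theta_i=1,\quad\deg\xi_w=c(w), \]
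\begin{equation}\label{eq d}
d(\omega\otimes\xi_w)=\sum(\theta_i-\theta_j)\wedge\omega\otimes\xi_{w\cdot(i\,j)} .
\end{equation}
The sum is over those $i<j$ for which $w'=w\cdot(i\,j)$ satisfies $l(w')=l(w)-1$ and $c(w')=c(w)$.

\begin{theorem}\label{thm A} (Theorem \ref{thm main}, Proposition \ref{prop irr})
Let $X$ and $Y$ be irreducible complex $\HH_n$-modules, each a product of modules of the form $L(\Delta,I)$. For every segment $\Delta$, the subsets of $E(\Delta)$ attached to the factors of $X$ with segment $\Delta$ form a chain $I^\Delta$. Let $J^\Delta$ be the corresponding chain for $Y$.
\begin{enumerate}
\item $\Ext^*_{\HH_n}(X,Y)\neq0$ if and only if $I^\Delta$ and $J^\Delta$ have the same number of terms for every $\Delta$.
\item In that case there is an isomorphism of graded vector spaces
\[ \Ext^*_{\HH_n}(X,Y)\cong\bigotimes_\Delta H^*\big(K(I^\Delta,J^\Delta)\otimes\C\big). \]
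\end{enumerate}
\end{theorem}

The same statement holds for $\GL_n(F)$, with segments of cuspidal representations (Remark \ref{rmk padic}). The case of one factor is the formula of Orlik and Dat. For tempered modules $c$ is zero, and one recovers the exterior algebra of Opdam--Solleveld. For chains in general position, the Poincar\'e polynomial of the $\Ext$-groups is a permanent (Corollary \ref{cor per}):
\[ (1+t)^m\per\big(t^{|I_i\triangle J_j|}\big)_{1\le i,j\le m}. \]
We also obtain a closed formula for all unitary representations induced from Steinberg representations and unitary characters (Corollary \ref{cor unitary}).

Our second result shows how complicated extensions between irreducible modules can be. The products below are defined and irreducible over every algebraically closed field $\Bbbk$ of characteristic $0$ or greater than $|\Delta|$.

\begin{theorem}\label{thm B} (Theorem \ref{thm univ}, Corollaries \ref{cor mod} and \ref{cor hard})
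\begin{enumerate}
\item Let $\Sigma$ be a finite simplicial complex with $s$ simplices. There are $n\le2s^5$ and products $X,Y$ of modules $L(\Delta,I)$, for a single $\Delta$, with the following property. We have $\Ext^*_{\HH_n}(X,Y)\cong H^*(K\otimes\Bbbk)$ for all such $\Bbbk$, where $K=K(I^\Delta,J^\Delta)$, and for some $i_0$ the group $\widetilde H_j(\Sigma;\Z)$ is a direct summand of $H^{i_0-j}(K)$ for all $j$.
\item For every large prime $\ell$, there are $n=O((\log\ell)^5)$ and two irreducible $\HH_n$-modules which stay irreducible modulo $\ell$, but whose $\Ext$-groups are larger in characteristic $\ell$ than in characteristic $0$.
\item Computing $\dim\Ext^i_{\HH_n}(X,Y)$ for irreducible complex $X$ and $Y$ is $\#\mathrm P$-hard, even if $n$ is written in unary.
\end{enumerate}
\end{theorem}

Part (2) may be compared with Williamson's torsion explosion \cite{Wi}. That phenomenon concerns decomposition numbers, whereas the characters of our modules do not depend on $\ell$.

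For the proof of Theorem \ref{thm A}, we pass to quiver Hecke algebras and resolve each factor by a Koszul-type complex. A monotonicity argument shows that every term of the resulting Mackey-type filtration which breaks a factor into pieces is acyclic. The grading then leaves room for only one differential, and we identify it by comparison with the nil-Hecke algebra.

\subsection{}
Section \ref{s prelim} fixes notation. Section \ref{s resol} constructs the resolutions and proves the acyclicity statement. Section \ref{s ext} contains the proof of Theorem \ref{thm A}, and Section \ref{s app} derives the closed formulas and Theorem \ref{thm B}.

\section{Preliminaries}\label{s prelim}

\subsection{Graded Hecke algebras and quiver Hecke algebras}\label{ss klr}
Let $\Bbbk$ be an algebraically closed field. The algebra $\HH_n$ is generated by $\Bbbk[S_n]$ and $\Bbbk[v_1,\dots,v_n]$, with $s_iv_{i+1}-v_is_i=1$ and $s_iv_j=v_js_i$ for $j\ne i,i+1$.

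For a multiset $\alpha$ of $n$ integers, let $\cR_\alpha$ be the quiver Hecke algebra of type $A_\infty$ over $\Bbbk$, with $Q_{k,k+1}(u,v)=u-v$ \cite{KL,Ro}. Its elements are combinations of diagrams whose strands are coloured by $\alpha$ and carry dots. A dot has degree $2$. A crossing of colours $k,k'$ has degree $-(k,k')$, where $(k,k')$ equals $2$, $-1$ or $0$ according as $|k-k'|$ is $0$, $1$ or larger. For orderings $\mathbf i,\mathbf j$ of $\alpha$, the space $e(\mathbf i)\cR_\alpha e(\mathbf j)$ is free over the polynomial ring of dots, with one reduced diagram for each colour-preserving permutation as a basis. Adding a constant to all dots is an automorphism of $\cR_\alpha$, which we call a \emph{translation}.

Suppose $\alpha$ is supported in $[a,b]$ and the characteristic is $0$ or greater than $b-a+1$. By \cite{BK} and \cite[Section 3.2]{Ro}, the completion of $\HH_n$ at the central character $\alpha$ is isomorphic to the completion of $\cR_\alpha$, compatibly with weights and induction. Both algebras are finite over their noetherian centres, so completion does not change $\Ext$-groups between the finite-dimensional modules in question. We therefore work with $\cR_\alpha$ from now on, over any $\Bbbk$. Our $\Hom$ and $\Ext$ include maps of all degrees.

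\subsection{Ribbons}
A \emph{ribbon} is a pair $r=(\Delta,I)$ with $\Delta=[a,b]$ and $I\subset E(\Delta)$. An ordering of $\Delta$ has \emph{type} $I$ if $k$ precedes $k+1$ exactly when $k+\frac12\in I$. The module $L(r)$ has one basis vector for each ordering of type $I$. It is concentrated in degree $0$, and the dots act by zero. The \emph{slope} of $r$ is the function on $E(\Delta)\cup\{a-\frac12,b+\frac12\}$ given by
\[ s_r=1\text{ on }I,\qquad s_r=-1\text{ on }E(\Delta)\setminus I,\qquad s_r(a-\tfrac12)=s_r(b+\tfrac12)=0. \]

Segments $\Delta=[a,b]$ and $\Delta'=[a',b']$ are \emph{juxtaposed} if $a'=b+1$ or $a=b'+1$. If they are not, then
\begin{equation}\label{eq form}
(\Delta,\Delta'):=\sum_{k\in\Delta,\,k'\in\Delta'}(k,k')=\delta_{aa'}+\delta_{bb'}.
\end{equation}

\begin{definition}
Write $r\preceq r'$ if the two segments are not juxtaposed and $s_r\le s_{r'}$ wherever both are defined. Call $r$ and $r'$ \emph{comparable} if $r\preceq r'$ or $r'\preceq r$. A sequence $\br=(r_1,\dots,r_m)$ is \emph{ordered} if $r_i\preceq r_j$ for all $i<j$. For any sequence, put $L(\br)=L(r_1)\times\dots\times L(r_m)$.
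\end{definition}

For ribbons on the same segment, $\preceq$ is inclusion of subsets.

\begin{lemma}\label{lem order}
A sequence of pairwise comparable ribbons has an ordered rearrangement.
\end{lemma}

\begin{proof}
We may assume that the ribbons are distinct. If some ribbons share a point and their slopes agree on the intersection of the domains, then these ribbons coincide, since all the slopes vanish at both ends of that intersection. Thus $\preceq$ orients each edge of the intersection graph of the segments in exactly one way, and there is no oriented triangle. An interval graph is chordal, so there is no oriented cycle. Any total order extending the orientation will do, since comparable ribbons with disjoint segments impose no condition.
\end{proof}

\subsection{The nil-Hecke ring and the complex $K(I,J)$}\label{ss nil}
Let $S=\Z[z_1,\dots,z_m]$, and let $N=\bigoplus_{w\in S_m}S\partial_w$ be the nil-Hecke ring, where $\partial_w$ are the divided difference operators. The Chevalley formula reads
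\begin{equation}\label{eq chev}
\partial_wz_p=z_{w(p)}\partial_w+\sum_{i<j,\ l(w\cdot(i\,j))=l(w)-1}(\delta_{pi}-\delta_{pj})\,\partial_{w\cdot(i\,j)}.
\end{equation}
For $i<j$ with $w(i)>w(j)$, counting one element at a time gives
\begin{equation}\label{eq monge}
c(w)-c(w\cdot(i\,j))=2\,\big|(I_j\setminus I_i)\cap(J_{w(i)}\setminus J_{w(j)})\big|.
\end{equation}
So $c$ is increasing for the Bruhat order and defines a filtration of $N$ by $S$-bimodules. By (\ref{eq chev}), $K(I,J)$ is the Koszul complex of the right action of $z_1,\dots,z_m$ on $\Z\otimes_S\gr N$. In particular $d^2=0$. The element $1\otimes\xi_1$ is a cocycle of the least possible degree, so
\begin{equation}\label{eq nonzero}
H^{c(1)}(K(I,J)\otimes\Bbbk)\ne0.
\end{equation}

For a composition $\lambda$ of $m$, let $S^\lambda\subset S$ be the invariants of the Young subgroup, and let $N_\lambda\subset N$ be the corresponding parabolic subring. The ring $S$ is a free Frobenius extension of $S^\lambda$, and
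\begin{equation}\label{eq morita}
N_\lambda=\End_{S^\lambda}(S)\cong S\otimes_{S^\lambda}S .
\end{equation}

\section{Koszul-type resolutions for products of ribbons}\label{s resol}

In this section we construct a complex computing the $\Ext$-groups and show that most of it cancels. For one-dimensional $L(r)$, resolutions of this kind appear in \cite{BKM,BKS}.

\subsection{Resolution of one ribbon}
Fix $\Delta=[a,b]$. The dot $x_k$ on the strand of colour $k$ is central in $\cR_\Delta$. For $o\subset E(\Delta)$, let $P_o=\cR_\Delta e(\mathbf i)$, where $\mathbf i$ is an ordering of type $o$. Different choices of $\mathbf i$ are canonically identified by crossings of distant colours.

For $e=k+\frac12$, crossing the strands $k$ and $k+1$ gives a map $P_{o\triangle\{e\}}\to P_o$ of degree $1$. The maps for different $e$ commute, and the composite of two maps for the same $e$ is $x_k-x_{k+1}$. For $r=(\Delta,I)$, let $P(r)$ be the total complex of the cube formed by those maps which point towards $P_I$. Thus $P_o$ has cohomological degree $-|o\triangle I|$. We shift its grading so that the differential has internal degree $0$.

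Let $\widetilde L(r)=L(r)\otimes\Bbbk[z]$, with every dot acting by $z$. We let $z$ act on $P(r)$ by $x_a$. For $e\in E(\Delta)$, let
\[ \zeta_e:P(\Delta,I)\to P(\Delta,I\triangle\{e\}) \]
be the identity, with the Koszul sign, on those $P_o$ with $e\in o\triangle I$, and zero on the others. This is a cocycle of bidegree $(1,-1)$, where the cohomological degree is written first. The maps $\zeta_e$ for different $e$ anticommute.

\begin{lemma}\label{lem res}
\begin{enumerate}
\item $P(r)$ is a projective resolution of $\widetilde L(r)$, and each $x_k$ is homotopic to $z$ on $P(r)$.
\item The cohomology of $\Hom(P(\Delta,I),P(\Delta,J))$ is free over $\Bbbk[z]$, with generator $\prod_{e\in I\triangle J}\zeta_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
A weight space of $P(r)$ of type $o$ is a Koszul complex over $\Bbbk[x_a,\dots,x_b]$. The element attached to $e=k+\frac12$ is $1$ if $e\in o\triangle I$, and $x_k-x_{k+1}$ otherwise. So $P(r)$ resolves $\widetilde L(r)$. The reverse crossing in the direction $e$ is a null-homotopy for $x_k-x_{k+1}$. For (2), the only non-zero term of $\Hom(P(\Delta,I),\widetilde L(\Delta,J))$ is $\Hom(P_J,\widetilde L(\Delta,J))=\Bbbk[z]$.
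\end{proof}

\subsection{A filtered complex for $\Ext$-groups}\label{ss filt}
Let $\br=(r_i)$ and $\br'=(r'_j)$ be sequences of ribbons with the same total content $\alpha$. Write $r_i=(\Delta_i,I_i)$, $\Delta_i=[a_i,b_i]$ and $r'_j=(\Delta'_j,J_j)$. Inducing, we obtain a projective resolution $P(\br)$ of $\widetilde L(\br)=\widetilde L(r_1)\times\widetilde L(r_2)\times\cdots$. Both are free over $R=\Bbbk[z_1,z_2,\dots]$, which has one variable for each factor. Let $R'=\Bbbk[z'_1,z'_2,\dots]$ be the analogous ring for $\br'$, and put
\[ C=\Hom_{\cR_\alpha}(P(\br),P(\br')),\qquad \overline C=C\otimes_{R'}\Bbbk . \]
Then $C$ is a bounded complex of $R\otimes R'$-modules which are free over $R'$. Since $L(\br)=\widetilde L(\br)\otimes_R\Bbbk$, the Koszul resolution of $\Bbbk$ over $R$ gives
\begin{equation}\label{eq ext}
\Ext^*(L(\br),L(\br'))=H^*\big(\Lambda\otimes\overline C,\ d_C+\textstyle\sum_i\theta_iz_i\big).
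\end{equation}
Here $\Lambda$ is the exterior algebra on generators $\theta_i$ of bidegree $(1,-2)$.

A diagram in $C$ joins a word divided into blocks $\Delta_i$ to a word divided into blocks $\Delta'_j$. Put $A_k=\{i:k\in\Delta_i\}$ and $A'_k=\{j:k\in\Delta'_j\}$. The strands of colour $k$ define a bijection $w_k:A_k\to A'_k$ of ordered sets. We call $\bw=(w_k)_k$ a \emph{matching}, and we order matchings by the product of the Bruhat orders.

In each summand $\Hom(P,P')$ of $C$, choose a reduced diagram $\tau_\bw$ for each matching. Let $C_{\le\bw}$ be spanned by the polynomial multiples of the $\tau_\bu$ with $\bu\le\bw$, and let $\gr_\bw C=C_{\le\bw}/C_{<\bw}$.

\begin{lemma}\label{lem filt}
The space $C_{\le\bw}$ and the classes of the diagrams $\tau_\bw$ in $\gr_\bw C$ are independent of choices. The filtration is preserved by composition with maps acting within one block, and so by the differential. Moreover:
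\begin{enumerate}
\item Sliding a dot of colour $k$ along its strand in $\tau_\bw$ produces only error terms with $\bu\le\bw$ and $u_k<w_k$.
\item In $\gr_\bw C$, composing $\tau_\bw$ with the crossing of the strands $k,k+1$ of a block gives $\tau_\bw$ if these strands do not cross in $\tau_\bw$. If they do cross, it gives $\tau_\bw$ times the difference of their dots.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the faithful polynomial representation \cite[Section 2.3]{KL}, and label the variables of each colour in their order of appearance. Crossings of equal colours act by divided differences. Other crossings act by multiplication by $1$ or by a linear form. So $\tau_\bw$ acts as $\sum_{\bu\le\bw}f_\bu\bu$ with rational coefficients, where $f_\bw\ne0$ is a product of one factor for each pair of crossing strands. By triangularity, $C_{\le\bw}$ consists of the elements whose expansion involves only $\bu\le\bw$. All the assertions follow by comparing coefficients.
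\end{proof}

\subsection{Cancellation}
Let $\mathcal W$ be the set of bijections $w$ between the index sets of $\br$ and $\br'$ such that $\Delta'_{w(i)}=\Delta_i$ for all $i$. We regard $w\in\mathcal W$ as the matching with $w_k=w|_{A_k}$. For such $w$, put
\[ c(w)=\sum_i|I_i\triangle J_{w(i)}|,\qquad h(w)=\sum_{i<j,\ w(i)>w(j)}(\delta_{a_ia_j}+\delta_{b_ib_j}). \]

\begin{proposition}\label{prop cancel}
Suppose that $\br$ and $\br'$ are ordered.
\begin{enumerate}
\item If $\bw\notin\mathcal W$, then $\gr_\bw C$ is acyclic.
\item If $w\in\mathcal W$, then $H^*(\gr_wC)$ is a free $R'$-module on one generator of bidegree $(c(w),-c(w)-h(w))$, and $z_i$ acts on it as $z'_{w(i)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The complex $\gr_\bw C$ is the total complex of a cube, so it is acyclic if all maps in one direction are isomorphisms. Suppose it is not acyclic. Fix $e=k+\frac12$, and write $s_i=s_{r_i}(e)$ and $s'_j=s_{r'_j}(e)$.

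Let $i\in A_k\cap A_{k+1}$. In the source of a map in the direction $(i,e)$, the strands $k,k+1$ of block $i$ are in the order prescribed by $s_i$. If $s_i(w_{k+1}(i)-w_k(i))>0$, they do not cross, and the map is an isomorphism by Lemma \ref{lem filt}(2). For a block $j$ of $\br'$ the variance is opposite, so the order in the source is prescribed by $-s'_j$. Therefore
\begin{equation}\label{eq ineq}
s_i\,\big(w_{k+1}(i)-w_k(i)\big)\le0,\qquad s'_j\,\big(w_{k+1}^{-1}(j)-w_k^{-1}(j)\big)\ge0
\end{equation}
for all $i\in A_k\cap A_{k+1}$ and $j\in A'_k\cap A'_{k+1}$.

As $\br$ is ordered, $i\mapsto s_i$ is weakly increasing on $A_k\cup A_{k+1}$. It vanishes exactly outside $A_k\cap A_{k+1}$. Choose a weakly increasing real function $\phi$ on $A_k\cup A_{k+1}$ which has sign $s_i$ at $i$ and is injective outside its zero set. Choose $\psi$ in the same way for $\br'$. Consider
\[ \Phi=\sum_{i\in A_{k+1}}\phi(i)\psi(w_{k+1}(i))-\sum_{i\in A_k}\phi(i)\psi(w_k(i)). \]
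Grouping the terms by $i$, or by $j$, gives
\begin{align*}
\Phi&=\sum_{i\in A_k\cap A_{k+1}}\phi(i)\big(\psi(w_{k+1}(i))-\psi(w_k(i))\big)\\
&=\sum_{j\in A'_k\cap A'_{k+1}}\psi(j)\big(\phi(w_{k+1}^{-1}(j))-\phi(w_k^{-1}(j))\big).
\end{align*}
By (\ref{eq ineq}), the terms of the first sum are $\le0$ and those of the second are $\ge0$. So all of them vanish.

Neither sequence has juxtaposed segments, so one of $A'_k,A'_{k+1}$ contains the other. Hence $\psi$ is nowhere zero on one of these two sets. The equality $\psi(w_{k+1}(i))=\psi(w_k(i))$ then forces $w_{k+1}(i)=w_k(i)$ for all $i\in A_k\cap A_{k+1}$. Likewise $w_{k+1}^{-1}(j)=w_k^{-1}(j)$ for all $j\in A'_k\cap A'_{k+1}$. Since this holds for every $k$, the matching joins whole blocks to whole blocks, that is, $\bw\in\mathcal W$.

(2) Let $\sigma_w$ be the diagram which permutes the blocks according to $w$, multiplied by the Koszul sign. By Lemma \ref{lem filt}, composition with $\sigma_w$ is an isomorphism of complexes
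\begin{equation}\label{eq grw}
\bigotimes_i\Hom(P(r_i),P(r'_{w(i)}))\xrightarrow{\ \sim\ }\gr_wC .
\end{equation}
It is compatible with composition, on either side, with maps acting within one block. By (\ref{eq form}), $\sigma_w$ has degree $-h(w)$. Now apply Lemma \ref{lem res}(2).
\end{proof}

For $w\in\mathcal W$, let $\rho_e(w)$ be the number of $i$ with $s_{r_i}(e)=s_{r'_{w(i)}}(e)=-1$. Then
\begin{equation}\label{eq rho}
c(w)=\text{constant}-2\sum_e\rho_e(w).
\end{equation}
All $c(w)$ thus have the same parity, so all connecting homomorphisms of the filtration vanish. This gives:

\begin{corollary}\label{cor basis}
If $\br$ and $\br'$ are ordered, then $H^*(C)$ has a homogeneous $R'$-basis $(\xi_w)_{w\in\mathcal W}$ lifting the generators in Proposition \ref{prop cancel}(2), and
\[ z_i\xi_w\in z'_{w(i)}\xi_w+\sum_{w'<w,\ c(w')=c(w)}R'\xi_{w'} . \]
\end{corollary}

\section{Computation of the $\Ext$-groups}\label{s ext}

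We keep the notation of Section \ref{s resol}. We first treat a single segment and then separate different segments by a deformation.

\subsection{One segment}

\begin{theorem}\label{thm one}
Let $I$ and $J$ be chains of $m$ subsets of $E(\Delta)$, and let $r_i=(\Delta,I_i)$ and $r'_j=(\Delta,J_j)$. Then the complex in (\ref{eq ext}) and the complex $(\Lambda\otimes H^*(\overline C),\sum\theta_iz_i)$ are both quasi-isomorphic to $K(I,J)\otimes\Bbbk$.
\end{theorem}

\begin{proof}
Here $\mathcal W=S_m$ and $h(w)=2l(w)$. Write $\Delta=[a,b]$.

\smallskip\noindent
{\bf Step 1: Only one differential survives.}
Filter $\overline C$ by the length of $w_a$. The associated graded complex is a direct sum $\bigoplus_{w\in S_m}G_w$, where $G_w$ is built from the pieces $\gr_\bw\overline C$ with $w_a=w$. By Proposition \ref{prop cancel}, we have canonically $H^*(G_w)=H^*(\gr_w\overline C)=\Bbbk\xi_w$, in bidegree $(c(w),-c(w)-2l(w))$.

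The operator $z_i$ is a dot of colour $a$, and the $z'_j$ act by zero on $\overline C$. By Lemma \ref{lem filt}(1), $z_i$ strictly lowers the filtration. It therefore induces a map
\[ \bar z_i\,\xi_w=\sum_{w'}\gamma_i(w',w)\,\xi_{w'}, \]
where $w'$ runs over the elements covered by $w$ in the Bruhat order. The bidegree of $\xi_w$ determines $l(w)$. Hence $H^*(\overline C)=\bigoplus_w\Bbbk\xi_w$ canonically, and $z_i$ acts on it by $\bar z_i$.

Choose a homogeneous vector space splitting of the filtration. The differential in (\ref{eq ext}) is then the differential of $\bigoplus G_w$ plus a perturbation which lowers the filtration and raises the degree in $\Lambda$ by at most one. The homological perturbation lemma \cite{Cr} transfers it to a differential on $\Lambda\otimes\bigoplus\Bbbk\xi_w$ with the same cohomology.

Consider a non-zero component of the transferred differential from $\xi_w$ to $\xi_{w'}$ which raises the degree in $\Lambda$ by $p$. Put $q=l(w)-l(w')$. Each occurrence of the perturbation lowers the filtration, so $q\ge\max(p,1)$. The two gradings give
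\[ c(w)+1=c(w')+p,\qquad c(w)+2l(w)=c(w')+2l(w')+2p. \]
Thus $2q=p+1$, which forces $p=q=1$ and $c(w')=c(w)$. So the transferred differential is $\sum\theta_i\bar z_i$, and $\gamma_i(w',w)=0$ unless $c(w')=c(w)$. It remains to compute these coefficients.

\smallskip\noindent
{\bf Step 2: Normalize the basis.}
Let $\zeta_{i,e}$ denote $\zeta_e$ acting in the $i$-th factor of (\ref{eq grw}). To fix signs, we first regard the $\zeta_{i,e}$ as anticommuting symbols of square $1$, and put
\[ Z_w=\prod_{(j,e):\,e\in J_j}\zeta_{w^{-1}(j),e}\ \cdot\prod_{(i,e):\,e\in I_i}\zeta_{i,e}, \]
with both products in lexicographic order. After cancelling squares, $Z_w$ is a signed product of the distinct symbols $\zeta_{i,e}$ with $e\in I_i\triangle J_{w(i)}$. We read this reduced product as a composition of maps and take $\xi_w=\sigma_wZ_w$.

Let $p$ be the least index with $e\in I_p$, and remove $e$ from $I_p$. The result is again a chain, and we mark the new objects by $\flat$. Then $Z_w^\flat=\epsilon Z_w\zeta_{p,e}$ for a sign $\epsilon$ which is independent of $w$. Precomposition with $\zeta_{p,e}$ gives maps $\overline C\to\overline C{}^\flat$ and $\overline C{}^\flat\to\overline C$. Both respect the filtration by matchings and commute with the $z_i$. So they are diagonal in our bases and commute with the $\bar z_i$.

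If $e\in J_{w(p)}$, the first map sends $\xi_w$ to $\epsilon\xi_w^\flat$. Otherwise the second map sends $\xi_w^\flat$ to $\epsilon\xi_w$. Hence this move leaves $\gamma_i(w',w)$ unchanged, provided that $e\notin J_{w(p)}\triangle J_{w'(p)}$.

Similarly, remove $e$ from the first set $J_q$ containing it. This replaces $Z_w$ by $\epsilon\,\zeta_{w^{-1}(q),e}Z_w$ with $\epsilon$ independent of $w$. Using postcomposition, we see that $\gamma_i(w',w)$ is unchanged, provided that $e\notin I_{w^{-1}(q)}\triangle I_{w'^{-1}(q)}$.

\smallskip\noindent
{\bf Step 3: Reduce to the nil-Hecke algebra.}
Fix $w$ covering $w'=w\cdot(i\,j)$ with $c(w')=c(w)$. By (\ref{eq monge}), each $e$ satisfies
\[ e\notin J_{w(i)}\triangle J_{w(j)}\qquad\text{or}\qquad e\notin I_i\triangle I_j . \]
In the first case, Step 2 lets us remove $e$ from every term of $I$. The second condition then holds, and we can remove $e$ from every term of $J$. In the second case we proceed in the opposite order. So the coefficients from $w$ to $w'$ are the same as when all terms of $I$ and $J$ are empty.

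In that case $H^*(C)=\End(\widetilde L(\Delta,\emptyset)^{\times m})$. The module $\widetilde L(\Delta,\emptyset)$ is a root module in the sense of \cite{BKM}. By \cite[Section 3]{BKM}, this endomorphism algebra is the nil-Hecke algebra $N\otimes\Bbbk$ on the variables $z_i$, with simple divided differences induced from the case $m=2$. For $m=2$, its part of degree $-2$ is a line. So the class of $\sigma_{(1\,2)}$ is $\kappa\partial_{(1\,2)}$ for some $\kappa\ne0$. Composing along a reduced word gives $\xi_w=\kappa^{l(w)}\partial_w$. By (\ref{eq chev}), we conclude that for arbitrary $I$ and $J$ the operator $\sum\theta_i\bar z_i$ is $\kappa$ times the differential (\ref{eq d}).
\end{proof}

\subsection{Commuting the factors}

\begin{lemma}\label{lem comm}
If $r$ and $r'$ are comparable, there is a $\Bbbk[z,z']$-linear isomorphism $\widetilde L(r)\times\widetilde L(r')\cong\widetilde L(r')\times\widetilde L(r)$, where $z$ and $z'$ are the variables of $r$ and $r'$.
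\end{lemma}

\begin{proof}
The intertwiners of \cite[Section 1.3]{KKK} give homogeneous $\Bbbk[z,z']$-linear maps in both directions. By \cite[Lemma 1.3.1]{KKK}, their composites are powers of $z-z'$ up to sign. The intertwiners are invariant under translation, so their matrix entries are polynomials in $z-z'$. Divide each map by the largest possible power of $z-z'$. Both are then non-zero at $z=z'=0$, and their composites are $\pm(z-z')^p$, where $2p\ge0$ is the sum of their degrees. We show that this sum is at most $0$.

Let $\Delta=[a,b]$ and $\Delta'=[a',b']$ be the two segments. The module $L(r)\times L(r')$ is generated by a vector of degree $0$ and weight $\mathbf i\mathbf i'$, where $\mathbf i$ and $\mathbf i'$ are weights of the factors. Consider a basis vector of $L(r')\times L(r)$ of this weight. It is given by a shuffle of a weight of $L(r')$ with a weight of $L(r)$. Let $U\subset\Delta\cap\Delta'$ be the set of letters of $\mathbf i$ which come from $r'$, and let $u$ be the number of maximal segments in $U$.

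The degree of the shuffle is $-(\Delta,\Delta')+\sum(k',k)$, where the sum is over pairs in which a letter $k'$ from $r'$ precedes a letter $k$ from $r$. Pairs of letters of $U$ contribute $2u$ in total, and all other pairs contribute at most $0$. So the degree is at most $2u-(\Delta,\Delta')$.

The letters of $U$ come first in the weight of $L(r')$ and last in the weight of $L(r)$. Thus $s_{r'}\le0\le s_r$ at the left boundary of each maximal segment of $U$, and $s_r\le0\le s_{r'}$ at its right boundary. If $r\preceq r'$, this gives $u\le\delta_{aa'}$. If $r'\preceq r$, it gives $u\le\delta_{bb'}$. One of these bounds applies to each of our two maps. By (\ref{eq form}), the sum of their degrees is at most $0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm main}
Let $\br$ and $\br'$ be ordered sequences of ribbons. For each segment $\Delta$, let $I^\Delta$ and $J^\Delta$ be the chains formed by their ribbons on $\Delta$. If the multisets of segments of $\br$ and $\br'$ differ, then $\Ext^*(L(\br),L(\br'))=0$. Otherwise
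\[ \Ext^*(L(\br),L(\br'))\cong\bigotimes_\Delta H^*\big(K(I^\Delta,J^\Delta)\otimes\Bbbk\big). \]
\end{theorem}

\begin{proof}
We may assume that the total contents agree. If the multisets differ, then $\mathcal W$ is empty, and the claim follows from Proposition \ref{prop cancel} and (\ref{eq ext}).

Assume that they agree, and let $\beta_p$ be the dimension of the right-hand side in degree $p$. For a family of scalars $y=(y_\Delta)$, let $\Bbbk_y$ be the $R'$-module on which $z'_j$ acts by $y_{\Delta'_j}$. Put
\begin{align*}
T_y&=\big(\Lambda\otimes C\otimes_{R'}\Bbbk_y,\ d_C+\textstyle\sum\theta_i(z_i-y_{\Delta_i})\big),\\
T'_y&=\big(\Lambda\otimes H^*(C)\otimes_{R'}\Bbbk_y,\ \textstyle\sum\theta_i(z_i-y_{\Delta_i})\big).
\end{align*}
Up to a shift, these are the derived fibres of $C$ and of $H^*(C)$ at the point of $\operatorname{Spec}(R\otimes R')$ defined by $y$. The complex $C$ is perfect over $R\otimes R'$ by Corollary \ref{cor basis}. For generic $y$, semicontinuity and the spectral sequence of the filtration by degree in $\Lambda$ give
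\begin{equation}\label{eq sandwich}
\dim H^p(T_y)\le\dim H^p(T_0)\le\dim H^p(T'_0).
\end{equation}
The middle term is the dimension we want. We show that both outer terms equal $\beta_p$.

\smallskip\noindent
{\bf Step 1: The generic fibres.}
By Lemma \ref{lem comm}, rearranging $\br$ and $\br'$ does not change $C$ in the derived category of $R\otimes R'$-modules. For this step only, rearrange them so that ribbons on the same segment are consecutive and $\Delta_i=\Delta'_i$ for all $i$. The matchings which only join blocks with equal segments form a standard parabolic subgroup. They therefore span a subcomplex $\bigotimes_\Delta C_\Delta$, where $C_\Delta$ is the complex attached to $I^\Delta$ and $J^\Delta$.

Any other matching $\bw$ has a strand joining blocks $i$ and $j$ with $\Delta_i\ne\Delta'_j$. By Lemmas \ref{lem res}(1) and \ref{lem filt}, $z_i-z'_j$ is null-homotopic on $\gr_\bw C$. If the $y_\Delta$ are distinct, the inclusion of $\bigotimes C_\Delta$ is thus a quasi-isomorphism after localization at $y$. A translation identifies the fibres for $C_\Delta$ at $y_\Delta$ with those at $0$. Theorem \ref{thm one} now gives
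\[ \dim H^p(T_y)=\dim H^p(T'_y)=\beta_p . \]

\smallskip\noindent
{\bf Step 2: $T'_y$ does not depend on $y$.}
Return to the ordered sequences. In Corollary \ref{cor basis}, the coefficient of $\xi_{w'}$ in $z_i\xi_w$ has degree $2-h(w)+h(w')$. We claim that
\begin{equation}\label{eq drop}
w'<w,\quad c(w')=c(w)\qquad\Longrightarrow\qquad h(w')\le h(w)-2 .
\end{equation}
Granting this, the operators $\xi_w\mapsto(z_i-z'_{w(i)})\xi_w$ have constant matrices. Hence $T'_y\cong T'_0$, and (\ref{eq sandwich}) proves the theorem.

Let $\rk_{p,q}(w_k)$ count those among the first $p$ elements of $A_k$ which $w_k$ sends into the first $q$ elements of $A'_k$. Recall that $w'_k\le w_k$ if and only if $\rk_{p,q}(w'_k)\ge\rk_{p,q}(w_k)$ for all $p,q$.

Put $e=k-\frac12$. The set $A_k$ consists, in this order, of some number $p_0$ of ribbons of slope $-1$ at $e$, the ribbons starting at $k$, and the ribbons of slope $1$ at $e$. The same holds for $A'_k$, with some number $q_0$. So $\rho_e(w)=\rk_{p_0,q_0}(w_k)$. By (\ref{eq rho}), the hypotheses of (\ref{eq drop}) imply $\rho_e(w')=\rho_e(w)$ for every $e$.

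Each element of $\mathcal W$ restricts to a bijection between the ribbons starting at $k$. For $w$, the rank numbers of this restriction are $\rk_{p_0+p,q_0+q}(w_k)-\rho_e(w)$. Thus the restriction of $w'$ is at most that of $w$ in the Bruhat order. The inequality is strict for some $k$, because $w'\ne w$. So the contribution of the terms $\delta_{a_ia_j}$ to $h$ drops by at least $1$. The same argument with $e=k+\frac12$ applies to the terms $\delta_{b_ib_j}$. This proves (\ref{eq drop}).
\end{proof}

\subsection{Irreducibility}
The modules $L(r)$ are ladder representations, for which Lapid--M\'inguez \cite{LM} give a general irreducibility criterion over $\C$. We prove directly the form that we need.

\begin{proposition}\label{prop irr}
\begin{enumerate}
\item If $\br$ is ordered, then $L(\br)$ is irreducible over any $\Bbbk$.
\item If $\Bbbk=\C$ and $L(\br)$ is irreducible, then $\br$ has an ordered rearrangement.
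\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\lambda$ list the multiplicities of the terms of a chain $I$. By Section \ref{ss nil}, $H^0(K(I,I)\otimes\Bbbk)$ is the socle of the coinvariant algebra $\Bbbk\otimes_SN_\lambda\cong\Bbbk\otimes_{S^\lambda}S$, and so it is a line. Theorem \ref{thm main} gives $\End(L(\br))=\Bbbk$.

The duality on $\cR_\alpha$-modules fixes irreducible modules and reverses products, up to grading shifts (\cite[Section 3.2]{KL}, \cite[Theorem 2.2]{LV}). So $L(\br)$ is self-dual by Lemma \ref{lem comm}. An irreducible quotient of $L(\br)$ is then also a submodule, and hence is the image of an endomorphism. Therefore $L(\br)$ is irreducible.

(2) We use three facts about the Grothendieck ring.
\begin{itemize}
\item[(a)] It is a polynomial ring in the classes of the $L(\Delta,\emptyset)$ \cite[7.5]{Ze}. By inclusion--exclusion on weights, $[L(\Delta,I)]$ is $\pm[L(\Delta,\emptyset)]$ plus a polynomial in the classes for shorter segments. So it is a prime element.
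\item[(b)] A product of two irreducible modules contains the irreducible module labelled by the sum of their multisegments \cite[8.4]{Ze}. This holds for the Zelevinsky labelling and, by the Zelevinsky involution, for the Langlands labelling. The two labels of $L(r)$ are obtained by cutting its segment at all points of slope $1$, or at all points of slope $-1$.
\item[(c)] Removing a first letter $k$ from weights defines a derivation $e_k$. If $X$ is irreducible and $p$ is maximal with $e_k^p[X]\neq0$, then $e_k^p[X]/p!$ is an irreducible class \cite[Chapter 5]{Kl}. The same holds for last letters.
\end{itemize}
By Lemma \ref{lem order} and commutativity of this ring, it suffices to treat two ribbons $r,r'$. Their segments are not juxtaposed, as otherwise the product would have weights of two different types on one segment.

Suppose that $s_r-s_{r'}$ takes both signs. Choose $[p,q]$ inside both segments so that $s_r-s_{r'}$ vanishes on $E([p,q])$ and has opposite non-zero signs at $p-\frac12$ and $q+\frac12$.

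Let $k<p$ be the least letter of the two segments. By (c), the product stays irreducible if we delete $k$ from those ribbons which have slope $1$ at $k+\frac12$. The same is true for slope $-1$. In this way, delete all letters less than $p-1$. If both ribbons contain $p-1$, their slopes at $p-\frac12$ are opposite, and we delete $p-1$ from one of them. Do the same on the right. The signs at $p-\frac12$ and $q+\frac12$ are unchanged. Now both segments lie in $[p-1,q+1]$, exactly one contains $p-1$, and exactly one contains $q+1$.

Move the letter $q+1$ to the other ribbon, keeping the slope with which it is attached. This reverses the sign at $q+\frac12$. The new pair is comparable, so its product is irreducible by (1). Cutting at all points with that same slope gives the same multisegment for both pairs. By (b), the two irreducible products are isomorphic. But the two pairs of segments are different, which contradicts unique factorization in (a).
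\end{proof}

Theorem \ref{thm A} follows from Proposition \ref{prop irr}, Theorem \ref{thm main} and (\ref{eq nonzero}).

\begin{remark}\label{rmk padic}
The elliptic irreducible representations of the groups $\GL_d(F)$ are the irreducible subquotients of the products $\nu^a\rho\times\dots\times\nu^b\rho$, with $\rho$ cuspidal and $\nu=|\det|$ \cite{Da2}. Each Bernstein block is the module category of a tensor product of affine Hecke algebras of type $A$, compatibly with induction \cite{BuK}. The comparison in Section \ref{ss klr} also holds for these algebras \cite{BK,Ro}, with one quiver of type $A_\infty$ for each cuspidal line. By the K\"unneth formula, Theorem \ref{thm A} holds for all irreducible representations of $\GL_n(F)$ induced from elliptic ones, with $\Delta$ running over segments of cuspidal representations.
\end{remark}

\begin{remark}
The duality of \cite{Ch} is visible in the answer. Its involution replaces each $I_i$ by its complement in $E(\Delta)$, which reverses the chain. With $w_0$ the longest element of $S_m$, the map $w\mapsto ww_0$ reverses the Bruhat order and replaces $c$ by $m(|\Delta|-1)-c$. Together with the duality of $\Lambda$, this pairs degrees adding up to $n=m|\Delta|$.
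\end{remark}

\section{Applications}\label{s app}

In this section $I$ and $J$ are chains of $m$ subsets of $E(\Delta)$. We write $X$ and $Y$ for the corresponding irreducible products, and $\mathcal P(t)=\sum_i\dim\Ext^i(X,Y)\,t^i$.

\subsection{Transversal chains}
Let $I^1\subsetneq I^2\subsetneq\cdots$ be the distinct terms of $I$, with multiplicities $\lambda_1,\lambda_2,\dots$. Define $J^q$ and $\mu_q$ similarly. We call $I$ and $J$ \emph{transversal} if every set $I^{p+1}\setminus I^p$ meets every set $J^{q+1}\setminus J^q$.

The double cosets in $S_m$ for the Young subgroups of $\mu$ and $\lambda$ correspond to the matrices $D=(D_{pq})$ of non-negative integers with row sums $\lambda_p$ and column sums $\mu_q$. On such a coset, $c$ has the constant value $c(D)=\sum D_{pq}|I^p\triangle J^q|$. Let $f_{pq}(u)$ be a polynomial of degree $D_{pq}$ with constant term $1$ and indeterminate other coefficients. Let $\Kos(D)$ be the Koszul complex, over the integral polynomial ring in these coefficients, of the $2m$ coefficients of positive degree of the row and column products
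\[ \prod_qf_{pq}(u),\qquad\prod_pf_{pq}(u). \]

\begin{proposition}\label{prop trans}
If $I$ and $J$ are transversal, then $K(I,J)$ is quasi-isomorphic over $\Z$ to $\bigoplus_D\Kos(D)$, with the homological degree $j$ of $\Kos(D)$ placed in degree $c(D)+m-j$.
\end{proposition}

\begin{proof}
By (\ref{eq monge}), a Bruhat cover preserves $c$ exactly when it stays in one double coset. Let $N_D$ be the subquotient bimodule of $N$ spanned by the $\partial_w$ with $w$ in the coset $D$. Then $K(I,J)$ is the direct sum of the Koszul complexes computing $\Z\otimes^L_SN_D\otimes^L_S\Z$, in the stated degrees.

Let $\nu$ be the composition formed by the entries of $D$. The Mackey formula \cite[Proposition 2.18]{KL} gives $N_D\cong N_\mu\otimes_{N_\nu}N_\lambda$, where the variables are identified by the shortest element of the coset. By (\ref{eq morita}) and the Morita equivalence between $N_\nu$ and $S^\nu$,
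\[ N_D\cong S\otimes_{S^\mu}S^\nu\otimes_{S^\lambda}S. \]
Since $S$ is free over $S^\mu$ and over $S^\lambda$, the summand for $D$ is quasi-isomorphic to $S^\nu\otimes^L_{S^\mu\otimes S^\lambda}\Z$. In terms of elementary symmetric functions, this is $\Kos(D)$.
\end{proof}

We shall simplify $\Kos(D)$ by two standard operations. An invertible linear change of the defining sequence does not change a Koszul complex. A regular subsequence can be removed by passing to the quotient ring.

\subsection{Closed formulas}

\begin{corollary}\label{cor per}
If $I$ and $J$ are transversal and have no repeated terms, then
$\mathcal P(t)=(1+t)^m\per\big(t^{|I_i\triangle J_j|}\big)$.
\end{corollary}

\begin{proof}
By (\ref{eq monge}), the differential (\ref{eq d}) is zero.
\end{proof}

\begin{corollary}\label{cor unitary}
Let $|\Delta|\ge2$, and let $\mathrm{St}$ and $\mathbf 1$ be the two one-dimensional modules with central character $\Delta$. Let $X=\mathrm{St}^{\times\lambda_1}\times\mathbf 1^{\times\lambda_2}$ and $Y=\mathrm{St}^{\times\mu_1}\times\mathbf 1^{\times\mu_2}$, each with $m$ factors. Then
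\[ \mathcal P(t)=(1+t)^m\sum\binom{\min(p,s)+\min(q,r)}{\min(q,r)}\,t^{(|\Delta|-1)(q+r)}, \]
where the sum is over the matrices $\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ of non-negative integers with row sums $\lambda_1,\lambda_2$ and column sums $\mu_1,\mu_2$.
\end{corollary}

\begin{proof}
The chains are transversal. To compute $\Kos(D)$, we may assume by symmetry that $p\le s$ and $q\le r$. The coefficients of $f_{11}f_{12}-1$ form a regular sequence. Their quotient ring is the cohomology of a Grassmannian, which is free of rank $\binom{p+q}{q}$. Over this ring,
\[ f_{11}f_{21}-1=f_{11}(f_{21}-f_{12}),\qquad f_{12}f_{22}-1=f_{12}(f_{22}-f_{11}). \]
Multiplication by a polynomial with constant term $1$ is unitriangular on coefficients. So $r+s$ elements eliminate the coefficients of $f_{21}$ and $f_{22}$, and the remaining $m$ elements become zero.
\end{proof}

For $|\Delta|=1$ we have $\mathcal P(t)=(1+t)^m$. By Theorem \ref{thm A}, the product of these polynomials over $\Delta$ gives all $\Ext$-groups between unitary representations of $\GL_n(F)$ induced from unitary twists of Steinberg and trivial representations.

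\subsection{Universality}
The last step of the next proof extracts a squarefree multidegree, as in Hochster's formula \cite{Ho}.

\begin{theorem}\label{thm univ}
Let $\Sigma$ be a finite simplicial complex with $s$ non-empty simplices. There are a segment $\Delta$, chains $I,J$ of $m$ subsets of $E(\Delta)$ with $m|\Delta|\le2s^5$, and an integer $i_0$, such that $\widetilde H_j(\Sigma;\Z)$ is a direct summand of $H^{i_0-j}(K(I,J))$ for all $j$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the simplices of $\Sigma$, two being joined when neither contains the other. Its independent sets form the barycentric subdivision of $\Sigma$. If $\Gamma$ has an isolated vertex, this subdivision is a cone and there is nothing to prove. So assume that each vertex $v$ has degree $k_v\ge1$.

Let $D$ have a row for each vertex, a column for each edge, and one further column, which is omitted if it is zero. The columns of the edges form the incidence matrix of $\Gamma$. The further column has entry $k_v-1$ in row $v$. The sum of all entries is $m\le2s^2$.

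Choose $\Delta$ so that $E(\Delta)$ can be labelled by the pairs $(p',q')$, where $p'$ is a row index other than the last and $q'$ is a column index other than the last. Then $|\Delta|\le s^3$. Put $I^p=\{(p',q'):p'<p\}$ and $J^q=\{(p',q'):q'<q\}$, with the row and column sums of $D$ as multiplicities. These chains are transversal. By Proposition \ref{prop trans}, it suffices to study $\Kos(D)$.

The column of an edge $\varepsilon$ contributes a regular sequence $x+x',\ xx'$ in its own two variables. Removing these, we replace the variables of the edge columns by the ring
\[ A=\Z[x_\varepsilon:\varepsilon\text{ an edge}]/(x_\varepsilon^2). \]
The product in row $v$ becomes $g_vf_v$. Here $f_v$ is the entry of the further column, of degree $k_v-1$, and $g_v(u)=\prod_{\varepsilon\ni v}(1\pm x_\varepsilon u)$, with opposite signs at the two ends of each edge. In $A[u]$ we have $g_v(u)g_v(-u)=1$ and $\prod_vg_v(u)=1$.

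After a unitriangular change, row $v$ contributes the coefficients of $f_v(u)-g_v(-u)$ in degrees $1,\dots,2k_v-1$. The first $k_v-1$ of them eliminate the coefficients of $f_v$. The next one is $\pm x_v$, where $x_v=\prod_{\varepsilon\ni v}x_\varepsilon$, and the others are zero. Modulo the $x_v$ we now have $\prod_vf_v=\prod_vg_v(-u)=1$. So the elements contributed by the further column can be replaced by zero. Hence $\Kos(D)$ is quasi-isomorphic to the tensor product of an exterior algebra having zero differential with the complex
\[ A\otimes\textstyle\bigwedge(\eta_v:v\text{ a vertex}),\qquad d\eta_v=x_v . \]

This complex is graded by the multidegree in the $x_\varepsilon$, where $\eta_v$ has the multidegree of $x_v$. Its summand of multidegree $(1,\dots,1)$ has the basis
\[ \prod_{\varepsilon\cap U=\emptyset}x_\varepsilon\cdot\bigwedge_{v\in U}\eta_v, \]
with $U$ running over the independent sets of $\Gamma$. The differential is the simplicial boundary. So this summand is the augmented chain complex of the barycentric subdivision of $\Sigma$.
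\end{proof}

\begin{corollary}\label{cor mod}
For every large prime $\ell$, there are chains $I,J$ with $n=m|\Delta|=O((\log\ell)^5)$ such that $X$ and $Y$ are irreducible $\HH_n$-modules over both $\C$ and $\overline{\mathbb F}_\ell$, and some $\Ext^i(X,Y)$ has larger dimension over $\overline{\mathbb F}_\ell$ than over $\C$.
\end{corollary}

\begin{proof}
Write $\ell=\sum_{j=0}^k\epsilon_j2^j$ in binary. The presentation
\[ \Z/\ell=\big\langle g_0,\dots,g_k\ \big|\ g_{j+1}=g_j^2\ (j<k),\ \textstyle\prod_jg_j^{\epsilon_j}=1\big\rangle \]
has total length $O(\log\ell)$. Its presentation complex has a triangulation $\Sigma$ with $O(\log\ell)$ simplices and $H_1(\Sigma;\Z)=\Z/\ell$. By Theorem \ref{thm univ}, we obtain $K(I,J)$ whose cohomology has $\ell$-torsion. For large $\ell$ we have $\ell>|\Delta|$, so Section \ref{ss klr} applies. The claim follows from Theorem \ref{thm main}, Proposition \ref{prop irr}(1) and the universal coefficient theorem.
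\end{proof}

\begin{corollary}\label{cor hard}
Computing $\dim\Ext^i_{\HH_n}(X,Y)$ from $i$ and the multisegments of two irreducible complex modules is $\#\mathrm P$-hard under Turing reductions, even if $n$ is written in unary.
\end{corollary}

\begin{proof}
Computing the permanent of an $m\times m$ matrix $B$ with entries $0$ and $1$ is $\#\mathrm P$-hard \cite{Va}. Put $M=m+2$. Let $\varphi_{ij}=Mij+1-B_{ij}$ for $1\le i,j\le m$, and $\varphi_{ij}=0$ if $ij=0$. Write $E(\Delta)$ as a disjoint union of sets $E_{ij}$ with
\[ |E_{ij}|=\varphi_{ij}-\varphi_{i-1,j}-\varphi_{i,j-1}+\varphi_{i-1,j-1}\ge M-2>0 . \]
Let $I_i$ be the union of the $E_{i'j'}$ with $i'\le i$, and let $J_j$ be the union of those with $j'\le j$. These chains are transversal and have no repeated terms. We have $|I_i\cap J_j|=\varphi_{ij}$ and $n=O(m^4)$. The multisegments of $X$ and $Y$ are read off by fact (b) in the proof of Proposition \ref{prop irr}.

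Put $c_0=\sum|I_i|+\sum|J_j|$. Then $c(w)=c_0-2\sum_i\varphi_{i,w(i)}$. So $c(w)\equiv c_0\pmod{2M}$ if and only if $B_{i,w(i)}=1$ for all $i$. By Corollary \ref{cor per}, $\per(B)$ is the sum of the coefficients of $\mathcal P(t)/(1+t)^m$ in the degrees congruent to $c_0$ modulo $2M$. Since $\deg\mathcal P\le n$, this requires only $n+1$ dimensions of $\Ext$-groups.
\end{proof}

\begin{thebibliography}{BKM}

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, {\it Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. {\bf 178} (2009), 451--484.

\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, {\it Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. {\bf 163} (2014), 1353--1404.

\bibitem[BuK]{BuK} C. J. Bushnell and P. C. Kutzko, {\it Semisimple types in $\GL_n$}, Compositio Math. {\bf 119} (1999), 53--97.

\bibitem[BKS]{BKS} D. Buursma, A. Kleshchev and D. J. Steinberg, {\it Some extension algebras for standard modules over KLR algebras of type $A$}, arXiv:1906.11380.

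\bibitem[Ch]{Ch} K. Y. Chan, {\it Duality for Ext-groups and extensions of discrete series for graded Hecke algebras}, Adv. Math. {\bf 294} (2016), 410--453.

\bibitem[CQ]{CQ} K. Y. Chan and M. S. Qadri, {\it An inductive Ext non-vanishing theorem for the $p$-adic general linear group}, arXiv:2601.20635.

\bibitem[CZ]{CZ} K. Y. Chan and P. Zhou, {\it On Ext-groups between Arthur-type modules of the graded Hecke algebra of type $A$}, arXiv:2611.22961.

\bibitem[Che]{Che} Q. Chen, {\it The extension groups of one $K$-type representations of graded Hecke algebra}, arXiv:2611.04535.

\bibitem[Cr]{Cr} M. Crainic, {\it On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[Da1]{Da1} J.-F. Dat, {\it Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006), 1--74.

\bibitem[Da2]{Da2} J.-F. Dat, {\it Th\'eorie de Lubin--Tate non-ab\'elienne et repr\'esentations elliptiques}, Invent. Math. {\bf 169} (2007), 75--152.

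\bibitem[Ho]{Ho} M. Hochster, {\it Cohen--Macaulay rings, combinatorics, and simplicial complexes}, Ring Theory II, Dekker, 1977, 171--223.

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, {\it Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. {\bf 211} (2018), 591--685; numbering as in arXiv:1304.0323.

\bibitem[KL]{KL} M. Khovanov and A. D. Lauda, {\it A diagrammatic approach to categorification of quantum groups I}, Represent. Theory {\bf 13} (2009), 309--347.

\bibitem[Kl]{Kl} A. Kleshchev, {\it Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, {\it On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. {\bf 22} (2016), 2347--2400.

\bibitem[LV]{LV} A. D. Lauda and M. Vazirani, {\it Crystals from categorified quantum groups}, Adv. Math. {\bf 228} (2011), 803--861.

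\bibitem[Me]{Me} R. Meyer, {\it Homological algebra for Schwartz algebras of reductive $p$-adic groups}, Noncommutative Geometry and Number Theory, Vieweg, 2006, 263--300.

\bibitem[OS]{OS} E. Opdam and M. Solleveld, {\it Homological algebra for affine Hecke algebras}, Adv. Math. {\bf 220} (2009), 1549--1601.

\bibitem[OS2]{OS2} E. Opdam and M. Solleveld, {\it Extensions of tempered representations}, Geom. Funct. Anal. {\bf 23} (2013), 664--714.

\bibitem[Or]{Or} S. Orlik, {\it On extensions of generalized Steinberg representations}, J. Algebra {\bf 293} (2005), 611--630.

\bibitem[Qa]{Qa} M. S. Qadri, {\it Non-tempered Ext branching laws for the $p$-adic general linear group}, arXiv:2402.07423.

\bibitem[Ro]{Ro} R. Rouquier, {\it 2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Va]{Va} L. G. Valiant, {\it The complexity of computing the permanent}, Theoret. Comput. Sci. {\bf 8} (1979), 189--201.

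\bibitem[Wi]{Wi} G. Williamson, {\it Schubert calculus and torsion explosion}, J. Amer. Math. Soc. {\bf 30} (2017), 1023--1046.

\bibitem[Ze]{Ze} A. V. Zelevinsky, {\it Induced representations of reductive $\mathfrak p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980), 165--210.

\end{thebibliography}
\end{document}
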